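\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{colonequals}
\usepackage{hyperref}

\setenumerate{label={\normalfont(\alph*)}}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Qbar}{\Q^{\textup{al}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

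\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Twists of base change]{On Bianchi newforms that are twists of base change, and the order of the twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cremona, Demb\'el\'e, Pacetti, Schembri, and Voight found a rational Bianchi newform over $\Q(\sqrt{-7})$ that becomes a base change only after a twist of order~$8$, and attached to it an abelian surface with quaternionic multiplication. We extend their theorem to all twists of base change over all imaginary quadratic fields. For rational newforms without CM, we bound the order of the twist explicitly in terms of the field alone. Over $\Q(\sqrt{-7})$ the order $8$ is the largest possible, and we determine the infinitely many newforms that attain it.
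\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an imaginary quadratic field of discriminant $\Delta$, with nontrivial automorphism~$\tau$. Let $F$ be a Bianchi newform of weight $2$ over $K$, with Hecke field $M_F$. Taylor \cite[Conjecture 3]{Taylor} predicts that there is an abelian variety $A_F$ over $K$ of dimension $2[M_F:\Q]$, with quaternionic multiplication (QM) by an algebra $B_F$ over $M_F$, such that
\begin{equation}\label{eqn:taylor}
L(A_F,s)=\prod_{\sigma\colon M_F\hookrightarrow\CC}L(\sigma(F),s)^2.
\end{equation}
We say that $F$ is a \emph{twist of base change} if $F=f_K\otimes\psi$, where $f_K$ is the base change of a classical newform $f$ of weight $2$ and $\psi$ is a character of finite order. The least possible order of $\psi$ is the \emph{twisting order} $n(F)$. We call $F$ \emph{rational} if it has trivial character and $M_F=\Q$.

Cremona \cite{Cremona} studied the QM surfaces belonging to rational newforms with $n(F)\le2$. Among the $185\,581$ rational newforms then in the LMFDB, Cremona--Demb\'el\'e--Pacetti--Schembri--Voight \cite{CDPSV} found a pair of quadratic twists over $\Q(\sqrt{-7})$, of level $(175)$, with $n(F)=8$. Their main theorem concerns this pair. It identifies $f$, gives a genus $2$ curve with QM of discriminant $15$ that satisfies \eqref{eqn:taylor} away from $2,5,7$, and decomposes a twist of the modular abelian variety $A_f$. We ask what holds for other fields and levels, and how large $n(F)$ can be.

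Our first result describes the general case. Put $e(2)\colonequals1$ and $e(\ell)\colonequals\ord_2(\ell-1)$ for odd primes $\ell$, and let $\chi_\delta$ be the character of $\Q(\sqrt\delta)$.

\begin{theoremA}
Let $F=f_K\otimes\psi$ be a twist of base change, of any level and character.
\begin{enumerate}
\item Taylor's conjecture holds for $F$, with $\End(A_F)_\Q=B_F$ and with equality of all Euler factors in \eqref{eqn:taylor}.
\end{enumerate}
Suppose further that $F$ is rational and has no CM. Then the following statements hold.
\begin{enumerate}[start=2]
\item We may take $A_F$ to be the square of an elliptic curve over $K$ or the Jacobian of a genus $2$ curve over $K$. All its endomorphisms are defined over $K$.
\item We have $\tau(F)=F\otimes\chi_\delta|_K$ for a unique squarefree $\delta>0$. Let $S(F)$ be the set of primes $\ell$ with $(\Delta,\delta)_\ell=-1$. If $S(F)$ is empty then $n(F)\le2$, and otherwise
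\[ n(F)=\max_{\ell\in S(F)}2^{e(\ell)+1}. \]
\item There is a squarefree $d>0$ such that $B_F\simeq(\Delta,d\delta)_\Q$ and $f$ has Hecke field $\Q(\psi,\sqrt d)$. The twist $A'$ of $(A_f)_K$ by $\psi$ satisfies $(A')^2\sim A_F^{\dim A_f}$ over $K$.
\end{enumerate}
\end{theoremA}

The formula in (c) involves primes that are inert in $K$, so it does not by itself bound $n(F)$. In the example of \cite{CDPSV}, the order $8$ comes from the inert prime $5$. Our main result controls these primes. Define
\[ n_K\colonequals\max\bigl(\{8\}\cup\{2^{e(\ell)+1}:\ell\mid\Delta\}\bigr). \]

\begin{theoremB}
Let $F$ range over the rational newforms without CM that are twists of base change.
\begin{enumerate}
\item We have $n(F)\le\max(8,2\ell_K-2)$, where $\ell_K$ is the largest prime dividing $\Delta$.
\item We have $n(F)\le n_K$ if $\Delta\not\equiv5\pmod 8$. If $K$ has class number one, then $n(F)\le n_K=8$.
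\item Over all imaginary quadratic fields together, only finitely many $F$, up to quadratic twist, have $n(F)>n_K$.
\item For each $e\ge3$ there are infinitely many $K$ with $n_K=2^{e+1}$ over which infinitely many twist classes of $F$ have $n(F)=n_K$ and no associated elliptic curve. Equality in \textup{(a)} occurs over $\Q(\sqrt{-17})$.
\end{enumerate}
\end{theoremB}

Thus, over the five fields surveyed in \cite{CDPSV}, no such form of any level needs a twist of order greater than $8$. Over $\Q(\sqrt{-7})$ we can list the forms that need order $8$.

\begin{theoremC}
Over $\Q(\sqrt{-7})$, the rational newforms without CM that have twisting order $8$ are exactly those attached to the non-CM points $(u\sqrt{-7},y)$, with $u,y\in\Q$, on the Shimura curve
\[ X_0(15,1)\colon y^2=-3x^4-82x^2-27. \]
They form infinitely many twist classes. For each of them $B_F$ has discriminant $15$, and $f$ may be chosen with character of conductor $35$ and order $4$ and with Hecke field $\Q(\zeta_{24})$.
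\end{theoremC}

The proof of Theorem A follows the lines of Ribet \cite{Ribet}, Pyle \cite{Pyle}, Quer \cite{Quer}, and Guitart--Quer \cite{GQ}, and its methods are familiar. Most of our work goes into Theorem B, which rests on a result about rational points on Atkin--Lehner quotients of Shimura curves (Theorem \ref{thm:shimura}). The closest earlier work concerns the curves $X_0(pd,1)/w_d$, for primes $p\equiv1$ and $d\equiv3\pmod4$, the ``non-ramified case'' of Ogg \cite{Ogg}. Parent--Yafaev \cite{PY} adapted Mazur's method to these curves, using Gross vectors to find quotients of rank zero. Gillibert \cite{Gillibert} verified their criterion when $d>245$ and $p$ exceeds an ineffective bound depending on $d$. We take from them the use of Gross vectors at $p$. The new step is to turn a rational point into a congruence for an explicit theta series, which can be contradicted uniformly in $d$.

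Two questions remain open here. We expect the finite set in Theorem B(c) to be empty, but we have not proved this. We also prove nothing about Taylor's conjecture for forms that are not twists of base change. The recent modularity theorems \cite{CN,OpenAI} go from curves to forms, and are not used.

\subsection*{Contents}
Theorem A is proved in Sections \ref{sec:variety}--\ref{sec:block}. In Section \ref{sec:inert} we isolate the inert primes that matter. We study the associated Shimura curves $p$-adically in Section \ref{sec:shimura}, and the resulting theta series in Section \ref{sec:theta}. Theorems B and C are deduced in Sections \ref{sec:bounds} and \ref{sec:seven}.

\section{The abelian variety}\label{sec:variety}

Fix embeddings of $\Qbar$ into $\CC$ and into each $\Qbar_p$. Let $\rho_f$ be the $p$-adic representation of $f$, and put $\rho_F\colonequals\rho_f|_{\Gal_K}\otimes\psi$. Since $F$ is cuspidal, $\rho_F$ is irreducible. If $F$ has no CM, then $\rho_F$ stays irreducible on every open subgroup, and $F$ is not a nontrivial twist of itself. By Carayol \cite{Carayol} and the local compatibility of base change, $\rho_F$ and $F$ have the same Euler factor at every prime not dividing $p$. The same applies to each conjugate $\sigma(F)=\sigma(f)_K\otimes\sigma(\psi)$.

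\begin{proof}[Proof of Theorem \textup{A(a),(b)}]
Let $L\supseteq K$ be the field cut out by $\psi$. Then $\rho_F$ occurs in the Tate module of the restriction of scalars of $(A_f)_L$ to $K$. So it occurs in $V\colonequals V_pA\otimes\Qbar_p$ for some simple abelian variety $A$ over $K$. Let the division algebra $\End(A)_\Q$ have centre $Z$ and dimension $k^2$ over $Z$.

The module $V$ is free over $Z\otimes\Qbar_p$, and the $Z$-linear traces of Frobenius at good primes lie in $Z$ \cite[\S II.1]{Ribet76}. By Faltings, $V$ is semisimple with commutant $\End(A)\otimes\Qbar_p$. Hence $V=\bigoplus_\sigma\rho_\sigma^{\oplus k}$, where $\sigma$ runs over the embeddings of $Z$ and the $\rho_\sigma$ are irreducible, pairwise nonisomorphic, and of equal dimension. Their traces of Frobenius are $\sigma(z_{\mathfrak p})$ for certain $z_{\mathfrak p}\in Z$, and these generate $Z$ because the $\rho_\sigma$ are distinct. One of the $\rho_\sigma$ is $\rho_F$. So $Z\simeq M_F$, the $\rho_\sigma$ are the $\rho_{\sigma(F)}$, and $\dim A=k[M_F:\Q]$.

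As $H_1(A(\CC),\Q)$ is a vector space over $\End(A)_\Q$, we have $k^2\mid2k$. Put $A_F\colonequals A$ if $k=2$ and $A_F\colonequals A^2$ if $k=1$. Comparing traces gives $V_pA_F\otimes\Qbar_p\simeq\bigoplus_\sigma\rho_{\sigma(F)}^{\oplus2}$ for every $p$, and (a) follows.

In (b), irreducibility on open subgroups shows that the geometric endomorphism algebra of $A_F$ is $B_F$. If $k=1$, then $A$ is an elliptic curve. If $k=2$, we may assume after an isogeny that $\End(A)$ is a maximal order. A suitable positive involution of this order is induced by a unique principal polarization \cite[Chapter 43]{Voight}, which is therefore defined over $K$. A geometrically simple principally polarized surface over $K$ is the Jacobian of a curve over $K$.
\end{proof}

\section{Characters}\label{sec:characters}

From now on $F=f_K\otimes\psi$ is rational and has no CM. Let $\varepsilon$ be the character of $f$. It is even, and $\psi^{-2}=\varepsilon|_K$. We identify Galois characters with idele class characters.

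\begin{proof}[Proof of Theorem \textup{A(c)}]
Let $\eta$ be the product of $\varepsilon$ with the restriction of $\psi$ to the ideles of $\Q$. Then $\eta^2=1$, say $\eta=\chi_\delta$, and $\eta|_K=\varepsilon|_K\,\psi\psi^\tau=\psi^\tau/\psi$. Thus $\tau(F)=F\otimes\eta|_K$. At a place $\ell$ of $\Q$, evaluating $\eta|_K=\psi^\tau/\psi$ on $\sqrt\Delta\in(K\otimes\Q_\ell)^\times$ gives
\[ \eta_\ell(-\Delta)=\psi_\ell(-1)=\eta_\ell(-1)\varepsilon_\ell(-1). \]
Therefore $\varepsilon_\ell(-1)=(\Delta,\delta)_\ell$. At the real place this says that $\delta>0$. Since $F$ determines $\eta|_K$, it determines $\delta$.

If also $F=f'_K\otimes\psi'$, then $\psi/\psi'$ is fixed by $\tau$ and so extends to $\Gal_\Q$. Hence the possible pairs are $(f\otimes\omega,\psi\,\omega^{-1}|_K)$, with $\omega$ any Dirichlet character, and $\varepsilon$ changes to $\varepsilon\omega^2$. A character of $\prod_\ell\ZZ_\ell^\times$ is a square if and only if all its components are even. So the possible $\varepsilon$ are exactly the characters whose odd components are those at $S(F)$.

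If $S(F)$ is empty we may take $\varepsilon=1$, and then $\psi^2=1$. Otherwise $\varepsilon$ has even order. The odd character $\chi_\Delta$ is not a power of $\varepsilon$, so $\varepsilon|_K$ has the same order as $\varepsilon$, and $\psi$ has twice that order. Finally, the order of an odd character of $\ZZ_\ell^\times$ is a multiple of $2^{e(\ell)}$, and can equal it.
\end{proof}

\section{The building block}\label{sec:block}

We next compare the surface $A\colonequals A_F$ with its conjugate. Write $B\colonequals B_F$, of discriminant $D$. By Faltings there is a quasi-isogeny $\mu\colon A^\tau\to A$ over $\Qbar$ with $\sigma(\mu)=\chi_\delta(\sigma)\mu$ for $\sigma\in\Gal_K$. By Skolem--Noether we may take $\mu$ to be $B$-linear. For $\sigma\notin\Gal_K$ the composite $\mu\circ\sigma(\mu)$ is central in $B$. We scale $\mu$ so that it equals $\pm d$, with $d>0$ squarefree.

For $\sigma\in\Gal_\Q$, let $r(\sigma)$ act on $V_pA$ as $\sigma$ if $\sigma\in\Gal_K$, and as $\mu\circ\sigma$ otherwise. Then $r(\sigma)$ lies in $\End_B(V_pA)\simeq B_p$, and $r$ is a homomorphism modulo $\Q^\times$. The Weil pairing gives
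\begin{equation}\label{eqn:nrd}
\nrd r(\sigma)=\begin{cases}\cyc_p(\sigma),&\sigma\in\Gal_K,\\ d\cyc_p(\sigma),&\sigma\notin\Gal_K,\end{cases}
\end{equation}
where $\cyc_p$ is the cyclotomic character. The projective representations $r$ and $\rho_f$ agree on $\Gal_K$, whose image has trivial centralizer, so they agree on $\Gal_\Q$.

Suppose that $A$ has potentially good reduction above $\ell\ne p$, as is always the case when $D>1$. Let $\sigma$ lie in a decomposition group at $\ell$ and induce $x\mapsto x^{\ell^k}$ on the residue field, with $k\ge0$. Then $r(\sigma)$ comes from a quasi-isogeny of the special fibre, so $\trd r(\sigma)\in\Q$. If $\sigma\in\Gal_K$, this trace is an integer of absolute value at most $2\ell^{k/2}$ \cite{ST}.

\begin{proof}[Proof of Theorem \textup{A(d)}]
The map $\Lie(\mu)/\sqrt\delta$ is defined over $K$. It gives a $\tau$-semilinear endomorphism of $\Lie(A)$ that commutes with $B$ and has square $\pm d/\delta$. So $(\Delta,\pm d\delta)_\Q$ acts $B$-linearly on $\Lie(A)$, which is free of rank one over $B$. Hence $B\simeq(\Delta,\pm d\delta)_\Q$, and the sign is $+$ because $B$ is indefinite.

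Let $\ell$ be a good prime. If $\ell$ splits in $K$, then $a_\ell(f)\in\Q(\psi)$. If $\ell$ is inert, with Frobenius $\sigma$, then $a_\ell(f)^2/\varepsilon(\ell)=(\trd r(\sigma))^2/d$. Moreover $\varepsilon(\ell)$ is a square in $\Q(\psi)$, since $\varepsilon$ and $\psi^2$ have the same order. So the Hecke field $M_f$ is contained in $\Q(\psi,\sqrt d)$. Conversely, an automorphism fixing $f$ fixes $\psi$, because $F$ is rational and has no self-twist. It then fixes $\sqrt d$, because $a_\ell(f)\ne0$ for some good inert $\ell$.

After an isogeny, the values of $\psi$ act on $A_f$ through $M_f$, and this defines $A'$. Then
\[ V_pA'\otimes\Qbar_p\simeq\bigoplus_{\sigma\colon M_f\hookrightarrow\CC}\rho_{\sigma(f)}|_{\Gal_K}\otimes\sigma(\psi)\simeq\rho_F^{\oplus\dim A_f}, \]
and Faltings's theorem gives the isogeny.
\end{proof}

\begin{remark}
In the example of \cite{CDPSV}, and in its notation, this gives $A'\sim J_F^4$. Twisting relative to $-\zeta_8$ instead of $\zeta_8$ gives $J_G^4$. The product $J_F^2\times J_G^2$ stated there arises from the automorphism $(\zeta_8,-\zeta_8)$ of $C_0^2\sim(A_f)_K$, and not from an element of $M_f$.
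\end{remark}

The following dictionary is essentially due to Elkies and Guitart--Molina \cite{GM} in one direction, and to Ribet and Pyle in the other.

\begin{proposition}\label{prop:point}
The following statements hold.
\begin{enumerate}
\item If $D>1$ and $N\colonequals d/\gcd(d,D)$, then a surface $K$-isogenous to $A$ gives a non-CM point $P\in X_0(D,N)(K)$ with $\tau(P)=w_dP$.
\item Conversely, let $P\in X_0(D,1)(K)$ be a non-CM point with $\tau(P)=w_dP$, and suppose that $K$ splits the algebra of discriminant $D>1$. Then $P$ comes from a rational twist of base change without CM whose invariants are $D$ and $d$. Each twist class arises from only finitely many $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\calO\subseteq B$ be a maximal order. For $p\nmid D$, the homothety classes of $\calO$-stable lattices in $V_pA$ are the vertices of a tree, on which $\Gal_\Q$ acts through $r$ with compact image. By \eqref{eqn:nrd}, it fixes a vertex if $p\nmid d$. If $p\mid d$, it preserves an edge, which is flipped exactly by the elements outside $\Gal_K$. For $p\mid D$ there are two classes of lattices, and these elements exchange them exactly when $p\mid d$. The chosen lattices and edges define an isogenous surface with level $N$ structure, and $\mu$ identifies its conjugate with its image under $w_d$. This proves (a).

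In (b), the point is represented by a surface $A$ with $\calO$-action over $K$ \cite[Theorem 1.1]{Jordan}. It is a building block, so over $\Qbar$ it is a factor of an abelian variety of $\mathrm{GL}_2$-type over $\Q$ \cite{Pyle}, and hence of some $A_f$ \cite{Ribet,KW}. For a suitable conjugate $f$, the two-dimensional representation attached to $A$ agrees with $\rho_f$ on an open normal subgroup, where both are irreducible. By Schur's lemma they differ on $\Gal_K$ by a character $\psi$ of finite order, and we take $F=f_K\otimes\psi$. The last assertion follows from the finiteness of isogeny classes over $K$.
\end{proof}

\section{Inert primes}\label{sec:inert}

No prime of $S(F)$ splits in $K$. We call $p\in S(F)$ \emph{exceptional} if it is inert in $K$ and $p\equiv1\pmod4$. By Theorem A(c), if $n(F)>n_K$ then $F$ has an exceptional prime $p\equiv1\pmod8$. The next proposition uses isogeny characters, as in Jordan \cite{Jordan} and Rotger \cite{Rotger}; for elliptic curves, compare Quer \cite[\S6]{Quer}.

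\begin{proposition}\label{prop:inert}
Let $p$ be exceptional for $F$.
\begin{enumerate}
\item We have $p\mid D$ and $\leg dp=-1$.
\item If $\ell$ is a prime that does not split in $K$ and $\leg\ell p=-1$, then $d\le4\ell$. In particular $d\le4\ell_K$.
\item If $p\equiv1\pmod8$, then $2$ is inert in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $p\mid\delta$, so by Theorem A(d) the prime $p$ divides exactly one of $D$ and $d$. Suppose that $p\mid d$. As in the proof of Proposition \ref{prop:point}, $r(\Gal_K)$ fixes an edge of the tree, and the other elements flip it. The ratio of the diagonal entries modulo $p$ is a character $\beta\colon\Gal_K\to\FF_p^\times$. It equals $\cyc_p$ modulo squares, and $\beta^\tau=\beta^{-1}$. Conjugating by a Frobenius element at $p$ shows that $\beta^{-1}=\beta^p=\beta$ on inertia at $p$. So $\beta$ takes inertia into $\{\pm1\}$, which consists of squares. This is absurd, since $\cyc_p$ maps inertia onto $\FF_p^\times$. Hence $p\mid D$ and $p\nmid d$.

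Now $B_p$ is a division algebra, so the square of a nonzero element of trace zero is a nonsquare in $\Q_p$. Complex conjugation has trace zero and norm $-d$, and (a) follows.

For (b), choose a Frobenius element $\sigma\notin\Gal_K$ at $\ell$, and put $t\colonequals\trd r(\sigma)\in\Q$. Since $-d\ell$ is a square in $\Q_p$, we have $t\ne0$. From $r(\sigma)^2=\pm d\,r(\sigma^2)$ we get
\[ t^2=d\bigl(2\ell\pm\trd r(\sigma^2)\bigr). \]
So $t$ is an integer divisible by $d$, and $d^2\le t^2\le4d\ell$. As $\leg\Delta p=-1$, some prime $\ell\mid\Delta$ satisfies the hypothesis.

For (c), reduce the unit $r(\sigma)\in B_p$ to $\FF_{p^2}^\times$ and raise it to the power $p-1$. This defines a character $\xi$ of $\Gal_\Q$ with $\xi^{p+1}=1$ and
\[ \xi+\xi^{-1}+2\equiv(\trd r)^2/\nrd r\pmod p. \]
On inertia at $\ell\ne p$, the element $r(\sigma)$ has finite order modulo scalars and rational trace and norm, so $\xi^{12}=1$ there. On inertia at $p$, the order of the Dirichlet character $\xi$ divides $\gcd(p-1,p+1)=2$. Thus $\xi^{12}$ is unramified everywhere, hence trivial, and $\xi^6=1$ because $4\nmid p+1$.

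If $2$ is not inert, take a Frobenius element $\sigma\in\Gal_K$ of norm $2$, with trace $a\in\{0,\pm1,\pm2\}$. Then $a^2-8$ is a nonsquare in $\Q_p$, which forces $a=\pm1$. So $1/2$ is congruent to $0$, $1$, $3$, or $4$ modulo $p$. This gives $p\le7$, a contradiction.
\end{proof}

\section{The Shimura curve at an exceptional prime}\label{sec:shimura}

Proposition \ref{prop:inert} bounds $d$ from above. In this section and the next we prove a bound in the other direction.

\begin{theorem}\label{thm:shimura}
Let $DN$ be squarefree, let $p\equiv1\pmod4$ be a prime dividing $D$, and let $N\mid d\mid DN/p$. Suppose that $X\colonequals X_0(D,N)$ has a non-CM point $P$ over a quadratic field $K$ in which $p$ is inert, with $\tau(P)=w_dP$.
\begin{enumerate}
\item The algebra $(-1,-d)_\Q$ has discriminant $D/p$.
\item If $p>5$ and $d\ne2$, then $DN=pd$, $d\equiv3\pmod4$, and $d>4p$.
\item Only finitely many pairs $(p,d)$ with $p>5$ and $d\ne2$ occur, over all $K$ together.
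\end{enumerate}
\end{theorem}

Note that $d>1$, since $X$ has no real points. Let $d'$ be the odd part of $d$, and put $N'\colonequals DN/p$.

We recall the \v Cerednik--Drinfeld uniformization \cite{BC,JL}. Let $B'$ be the definite quaternion algebra of discriminant $D/p$, and let $R\subseteq B'$ be an Eichler order of level $N$. Let $\calN\subseteq B'^\times/\Q^\times$ be the normalizer of $R[1/p]$, let $\Gamma\subseteq\calN$ be the image of $R[1/p]^\times$, and let $\Gamma_+\subseteq\Gamma$ consist of the elements of square norm. These groups act on $\mathcal H\colonequals\CC_p\smallsetminus\Q_p$ and on its tree, and $X(\CC_p)=\Gamma_+\backslash\mathcal H$. The involution $w_m$ is induced by the elements of $\calN$ with norm in $m\Q^{\times2}$. An element $\sigma\in\Gal_{\Q_p}$ sends $[z]$ to $[\sigma z]$ if it fixes $\Q_{p^2}$, and to $w_p[\sigma z]$ otherwise. A point of $\mathcal H$ with nontrivial stabilizer in $\calN$ is a CM point.

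Write $P=[z]$. The first part of the next lemma is a form of Ogg's local analysis \cite{Ogg}, and implies Theorem \ref{thm:shimura}(a).

\begin{lemma}\label{lem:order}
For suitable choices of $R$ and of the isomorphism $R_p\simeq\M_2(\ZZ_p)$, the following statements hold.
\begin{enumerate}
\item There are anticommuting $i,j\in R$, lying in $\calN$, with $i^2=-1$ and $j^2=-pd$. They act by $u\mapsto-u$ and $u\mapsto\varpi/u$, where $\ord_p\varpi=1$. The element $t\colonequals z^2/\varpi$ lies in $\Q_{p^2}$, has norm $1$, and satisfies $t^4\ne1$.
\item Either $N'=d\equiv3\pmod4$, or $N'=2d'$. There is $j'\in\Q(i)j$ with $j'^2=-d'$ such that $R$ consists of the elements
\[ \alpha=\frac{a+bj'}2=\frac12\begin{pmatrix}a&b\\-d'\bar b&\bar a\end{pmatrix},\qquad a,b\in\ZZ[i],\quad a\equiv b\pmod 2, \]
subject to $1+i\mid a$ when $N'$ is even. In that case $1+i$ normalizes $R$. The matrix refers to a fixed embedding $\ZZ[i]\hookrightarrow\ZZ_p$.
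\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma\in\Gal_{\Q_p}$ there is a unique $\gamma_\sigma\in\calN$ with $\sigma z=\gamma_\sigma z$. It lies in $\Gamma_+$ if $\sigma$ fixes $\Q_{p^2}$, and induces $w_{pd}$ otherwise. The $\gamma_\sigma$ form a finite group $\calG\simeq\Gal(\Q_p(z)\,|\,\Q_p)$, which fixes the reduction of $z$ in the tree. Some element of $\calG$ has norm of odd valuation, so this reduction is the midpoint of an edge $e_0$. Hence $\Q_p(z)$ has even ramification index, and $\calG\cap\Gamma_+$ has even order.

Torsion elements of $\Gamma_+$ have order at most $3$. So $\calG\cap\Gamma_+$ is a subgroup of order prime to $p$ in an Iwahori subgroup. It is therefore cyclic, of order $2$, and generated by some $i$ with $i^2=-1$. Take $j\in\calG\smallsetminus\Gamma_+$, scaled to have norm $pd$. Elements of order $4$ in $B'^\times/\Q^\times$ have norm in $2\Q^{\times2}$, so $j$ has order $2$. Thus $j^2=-pd$ and $ij=-ji$, and $B'\simeq(-1,-pd)_\Q\simeq(-1,-d)_\Q$.

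Choose $R$, without changing $R[1/p]$, to correspond to an endpoint $v$ of $e_0$. Then $i,j\in R$. Diagonalize $i$ over $\ZZ_p$ so that $e_0$ corresponds to the annulus $|p|<|u|<1$. Then $j$ is antidiagonal and flips $e_0$, so it acts as stated. The conjugates of $z$ are $\pm z$ and $\pm\varpi/z$, so $t\in\Q_{p^2}$ has norm $1$. As $z$ is fixed by neither $j$ nor $ij$, we have $t\ne\pm1$. The square roots of $-1$ lie in $\Q_p$ and have norm $-1$. This proves (a).

The assertion about $N'$ follows from the discriminant of $(-1,-d)_\Q$. Let $\pi\in\ZZ[i]$ have norm $p$ and lie in $p\ZZ_p$. Then $j_0\colonequals\pi^{-1}j$ lies in $R$, and $j_0^2=-d$. If $N'$ is even, then $R_2$ modulo its radical is $\FF_4$ or $\FF_2\times\FF_2$. So $1+i$ lies in the radical, generates it, and normalizes $R$. If $d$ is even, then $j_0$ also lies in the radical and we put $j'\colonequals(1+i)^{-1}j_0$. Otherwise put $j'\colonequals j_0$.

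The order $R'\colonequals\ZZ[i]+\ZZ[i]j'$ has reduced discriminant $4d'$, so its index in $R$ is $4$ for $N'$ odd and $2$ for $N'$ even. The trace form shows that $R\subseteq\frac12R'$. Integrality of norms shows that $R/R'$ is the graph of an isomorphism between $\ZZ[i]$-submodules of $\ZZ[i]/2$. Replacing $j'$ by $ij'$ if necessary, we obtain the stated description. Conjugating by a diagonal matrix of units puts $j'$ in the stated form.
\end{proof}

Put $s\colonequals2$ if $N'$ is odd and $s\colonequals4$ if $N'$ is even, and let $\theta\colonequals q\,\mathrm d/\mathrm dq$. A nonzero modular form modulo $p$ killed by $\theta$ has filtration divisible by $p$ \cite{Katz}. Hence $\theta$ is injective in weights $2$ and $p+1$.

\begin{proposition}\label{prop:congruence}
Suppose that $p>5$. There are $\lambda,\kappa\in\FF_p$, not both zero, with the following property. If
\[ Q(\alpha)\colonequals\lambda(1-a^{p-1}-b^{p-1})+\kappa(\bar a^sb^{p-1-s}+d'^s\bar b^sa^{p-1-s})\in\FF_p, \]
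then $g\colonequals\sum_{\alpha\in R}Q(\alpha)q^{\nrd\alpha}$ is the reduction of a modular form of weight $2$ on $\Gamma_0(N')$.
\end{proposition}

\begin{proof}
\emph{Step 1: differentials from quotients of rank zero.} For $n\ge1$ prime to $p$, let $\calR_n$ be the set of elements of $R[1/p]$ with norm in $np^\ZZ$, taken modulo $p^\ZZ$. For an unoriented edge $e$, put
\[ c_n(e)\colonequals\#\{\alpha\in\calR_n:\alpha e_0=e\}. \]
This function is invariant under $\Gamma$. It is also invariant under $j$, and under $1+i$ when $N'$ is even, since these fix $e_0$ and normalize $\calR_n$.

The endpoints of $e_0$ are $v$ and $\pi v$, and $\pi\in\Gamma$. So the sum of $c_n$ over the edges at a vertex $v'$ is $2\#\{\alpha\in\calR_n:\alpha v=v'\}$. This is twice the $n$th coefficient of the theta series of a right ideal of $R$, which belongs to $\mathcal M\colonequals M_2(\Gamma_0(N'),\ZZ_{(p)})$. Label the edges at $v$ as $e_u$, for $u\in\PP^1(\FF_p)$. Since $\pi^{-1}e_0=e_\infty$, we have
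\begin{equation}\label{eqn:cn}
c_n(e_u)=\sum_{u_0\in\{0,\infty\}}\#\{\alpha\in R:\nrd\alpha=n,\ \alpha u_0\equiv u\pmod p\}.
\end{equation}

Let $(x_n)_{p\nmid n}$ be integers, almost all zero, such that $\sum x_na_n$ vanishes on $\mathcal M$. Then $c\colonequals\sum x_nc_n$ sums to zero at every vertex. It defines a measure $\nu$ of total mass zero on $\PP^1(\Q_p)$: the set of ends leaving $v'$ along $e$ has mass $(-1)^{\operatorname{dist}(v,v')}c(e)$. This measure is invariant under $\Gamma_+$ and changes sign under $\pi$ and $j$. So
\[ \omega\colonequals\Bigl(\int\frac{\mathrm d\nu(u)}{y-u}\Bigr)\mathrm dy \]
is a $w_d$-invariant differential on $X$. The passage from $c$ to $\omega$ is Hecke equivariant.

View $c_n$ as an automorphic form on $B'^\times/\Q^\times$ for the Eichler order of the edge $e_0$. It is a Hecke translate of $c_1$, which is supported on the orbit of $e_0$. If $c$ has a nonzero component in an automorphic representation, then so does $c_1$, and the component of $c_1$ is nonzero at $e_0$ (pair it with $c_1$). The order of $e_0$ contains $\ZZ[i]$, which has class number one, so this value is a toric period for $\Q(i)$. By Waldspurger \cite{Waldspurger}, the corresponding newform $h$ has $L(h,1)L(h\otimes\chi_{-1},1)\ne0$. By Kolyvagin--Logachev \cite{KL}, $A_h(\Q)$ is finite. Thus $\omega$ comes from a quotient of the Jacobian of $X$ with finitely many rational points.

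\emph{Step 2: an integral vanishes.} The divisor $(1+w_d)(P-w_{pd}P)$ is defined over $\Q$, so its $p$-adic logarithm against $\omega$ is zero. By the Manin--Drinfeld uniformization (see \cite[\S2]{Dasgupta}), this says that
\[ \int_{\PP^1(\Q_p)}\log\frac{z-u}{\varpi/z-u}\,\mathrm d\nu(u)=0. \]
Put $m_k\colonequals\int_{|u|\ge1}u^{-k}\,\mathrm d\nu(u)\in\ZZ_p$. Invariance under $i$, and under $1+i$ when $N'$ is even, gives $m_k=0$ unless $s\mid k$. Expanding the logarithm, the integral over $|u|\ge1$ is
\[ I_1\colonequals-\sum_{k\ge1}\frac{\varpi^k}{2k}(t^k-t^{-k})m_{2k}. \]
The substitution $u\mapsto\varpi/u$ shows that the integral over $p\ZZ_p$ is $I_1-m_0\log t$. Hence $m_0\log t=2I_1$. Divide by $t^{s/2}-t^{-s/2}$, which is nonzero and divides every $t^k-t^{-k}$ that occurs. We obtain
\[ \frac{\log t}{t^{s/2}-t^{-s/2}}\,m_0+\frac2s\varpi^{s/2}m_s\equiv0\pmod{p^{s/2+1}}, \]
and the first coefficient lies in $\Q_p$. Now $m_0=-c(e_0)$ and $m_s\equiv\sum_{u\in\FF_p^\times}u^{-s}c(e_u)\pmod p$. Dividing by a suitable power of $p$, we find $(\lambda,\kappa)\ne(0,0)$, independent of $(x_n)$, such that
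\begin{equation}\label{eqn:Lambda}
\Lambda(c)\colonequals\lambda c(e_0)+\kappa\sum_{u\in\FF_p^\times}u^{-s}c(e_u)=0\quad\text{in }\FF_p.
\end{equation}

\emph{Step 3: duality.} Since $\theta$ is injective on $\mathcal M/p$, the $a_n$ with $p\nmid n$ generate the dual of $\mathcal M$. By \eqref{eqn:Lambda}, the rule $a_n\mapsto\Lambda(c_n)$ respects all relations among them. So there is $g_1\in\mathcal M/p$ with $a_n(g_1)=\Lambda(c_n)$ for $p\nmid n$.

We have $\alpha0=b/\bar a$ and $\alpha\infty=-a/(d'\bar b)$. So \eqref{eqn:cn} gives $\Lambda(c_n)=a_n(g+\lambda\Theta_R)$, where $\Theta_R\in\mathcal M$ is the theta series of $R$. The nonconstant terms of $Q$ are harmonic of degree $p-1$, and $E_{p-1}\equiv1$. So $g+\lambda\Theta_R-g_1$ is a form of weight $p+1$ modulo $p$. It is killed by $\theta$, hence is zero.
\end{proof}

\section{Theta series modulo \texorpdfstring{$p$}{p}}\label{sec:theta}

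We now finish the proof of Theorem \ref{thm:shimura}. Assume that $p>5$ and $d\ne2$, so that $d'\ge3$, and let $g$ be as in Proposition \ref{prop:congruence}. Let $I$ be the index of $\Gamma_0(N')$ in $\mathrm{SL}_2(\ZZ)$. A nonzero form of weight $k$ modulo $p$ has at most $kI/12$ zeros. We write $\eta_k$ for the Dedekind eta function evaluated at $q^k$.

\subsection*{Expansions at the cusps}
The cusps of $X_0(N')$ are the images of $\infty$ under the Atkin--Lehner operators $W_m$, for $m\mid N'$. Let $m'$ be the odd part of $m$, and put
\[ n_m\colonequals\frac s8\Bigl(m'+\frac{d'}{m'}\Bigr). \]
Then $\sum_mn_m$ equals $I/2$ if $N'$ is odd, and $2I/3$ if $N'$ is even.

\begin{lemma}\label{lem:cusps}
For each $m\mid N'$ there is $h_m\in1+q\FF_p[[q]]$ such that
\[ g|W_m=\pm\lambda h_m(q^p)+O(q^{n_m}). \]
Moreover $\lambda\ne0$.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the two-sided ideal of $R$ of norm $m$. For a harmonic polynomial $Y$ of degree $2k$, the transformation law of theta series reads
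\[ \Bigl(\sum_{\alpha\in R}Y(\alpha)q^{\nrd\alpha}\Bigr)\Big|W_m=\pm m^{-k}\sum_{\alpha\in\mathfrak m}Y(\alpha)q^{\nrd(\alpha)/m}, \]
with a sign independent of $Y$. Modulo $p$, the operator $W_m$ multiplies $E_{p-1}$ by $m^{(p-1)/2}=\pm1$. Hence $g|W_m=\pm\sum_{\alpha\in\mathfrak m}Q(\alpha)q^{\nrd(\alpha)/m}$.

When $N'$ is even, $Q((1+i)\alpha)=Q(\alpha)$, so we may assume that $m$ is odd. Then $\mathfrak m$ is defined by $m\mid a$, and the terms with $ab\ne0$ have exponent at least $n_m$. If $b=0$, then $Q(\alpha)=\lambda(1-a^{p-1})$, which vanishes unless $\pi\mid a$; in that case $p$ divides the exponent. The same holds with $a$ and $b$ exchanged. This proves the first claim.

If $\lambda=0$, then $g$ has at least $I/2$ zeros, so $g=0$. We compute two coefficients. For $s=2$, the coefficient of $q^{n_1}$ is $8\kappa(1+d^2)$, so $d^2=-1$ in $\FF_p$. Then the terms with $|a|=|b|$ cancel. The coefficient of $q^{n_1+1}$ comes from $(|a|^2,|b|^2)=(5,1)$ and equals $-48\kappa(1-5^{-2})\ne0$.

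For $s=4$, the coefficient of $q^{n_1}$ is $16\kappa(1+d'^4)$, so $d'^4=-1$ and $p\equiv1\pmod8$. The coefficient of $q^{n_1+2}$ then comes from $(|a|^2,|b|^2)=(10,2)$ and equals $-224\kappa(1-5^{-4})\ne0$. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:shimura}(b)}]
Suppose first that $N'$ is even. The Rankin--Cohen bracket
\[ G\colonequals2g\,\theta^2g-3(\theta g)^2 \]
has weight $8$. By Lemma \ref{lem:cusps} it vanishes to order at least $n_m$ at the cusp $W_m\infty$. The eta product
\[ (\eta_1\eta_2\eta_{d'}\eta_{2d'})^4=q^{n_1}(1-4q+\cdots) \]
has weight $8$, exactly these orders at the cusps, and no other zeros. So $G$ is a constant multiple of it.

In a term of $g$ with $ab\ne0$, either $|a|^2\equiv|b|^2\equiv2\pmod8$ and the exponent is congruent to $n_1$ modulo $2$, or $a$ and $b$ are divisible by $2$ and the exponent is at least $2n_1$. As $n_1\ge2$, we get $g=\lambda+O(q^2)$, and $\theta g$ has no term in $q^{n_1+1}$. So $G$ has no term in $q^{n_1+1}$, and $G=0$. But $\theta g\ne0$. If its leading term is $xq^n$, then $p\nmid n$ and $G$ has leading term $2\lambda nxq^n$, a contradiction.

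Thus $N'=d\equiv3\pmod4$. Suppose that $3<d<4p$. Then $n_m\le p$ for all $m$, so $g|W_m=\pm\lambda+O(q^{n_m})$. The form $g(q)-g(q^2)$ on $\Gamma_0(2d)$ therefore vanishes to order at least $n_m$ at $W_m\infty$ for each $m\mid d$. This is the whole divisor of the weight $2$ eta quotient $(\eta_2\eta_{2d})^4/(\eta_1\eta_d)^2$, so $g(q)-g(q^2)$ is a constant multiple of that quotient. Applying $W_2$ gives, for some constant $x$,
\[ 2g(q^2)-\tfrac12g(q)=x\,\frac{(\eta_1\eta_d)^4}{(\eta_2\eta_{2d})^2}=x(1-4q+\cdots). \]
The left side is $\frac32\lambda+O(q^2)$, since $n_1\ge2$. So $x=0$ and $\lambda=0$, a contradiction.

Finally let $d=3$. The space $M_2(\Gamma_0(3))$ has dimension one, so $g=\lambda\Theta_R$. The elements of norm $1$ have $(|a|^2,|b|^2)=(4,0)$ or $(1,1)$, and those of norm $2$ have $(8,0)$, $(5,1)$, or $(2,2)$. The coefficients of $q$ and $q^2$ in $g-\lambda\Theta_R$ are therefore
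\[ -20\lambda+80\kappa\qquad\text{and}\qquad-68\lambda-48\bigl(1+\tfrac9{25}\bigr)\kappa. \]
The determinant of this system is $2^6\cdot17\cdot31/5$, so $p=17$. But $X_0(51,1)/w_3$ is the elliptic curve with Cremona label 51A2 and has a rational CM point \cite[\S4]{GR}. This curve has trivial Mordell--Weil group, so $P$ is a CM point, a contradiction.
\end{proof}

\subsection*{Uniformity}
It remains to treat $N'=d\equiv3\pmod4$ with $d$ large. For $c\in\ZZ[i]/2$, define the following series modulo $p$, where the congruences are modulo $2$:
\[ U_c\colonequals\sum_{a\equiv c}q^{|a|^2/4},\qquad T\colonequals\sum_{a\equiv1}a^2q^{|a|^2/4}=2\eta_1^6,\qquad H\colonequals\sum_{a\equiv1}a^{p-3}q^{|a|^2/4}. \]
They are forms on $\Gamma(4)$ of weights $1$, $3$, and $p-2$. We have $U_1=U_i$, and $U_0,U_1,U_{1+i}$ are linearly independent. Write $\widetilde Y(q)\colonequals Y(q^d)$. Since $\sum_{a\equiv c}(1-a^{p-1})q^{|a|^2/4}=U_c^p$, the weight $2$ form $g_1=g+\lambda\Theta_R$ satisfies
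\begin{equation}\label{eqn:g1}
g_1=\lambda\Phi+2\kappa(T\widetilde H+d^2H\widetilde T),\qquad\Phi\colonequals\sum_c(U_c^p\widetilde U_c+U_c\widetilde U_c^p).
\end{equation}

Let $\calK\colonequals\FF_p((q^{1/4}))$ and let $\calC\colonequals\FF_p((q^{p/4}))$ be the kernel of $\theta$. Then $\calC\cap\theta\calK=0$. The idea is that, over $\calC$, the series $\Phi$ is a combination of forms of weight $1$, whereas $g_1$ has weight $2$.

By a quasimodular form we mean a polynomial in $E_2$, homogeneous in weight, whose coefficients are modular forms modulo $p$ on $\Gamma(4)\cap\Gamma_0(d)$. We say that $y\in\calK$ has \emph{weight} $w$ and \emph{size} at most $k$ if it is a quotient of quasimodular forms of weights $k_1,k_2\le k$ with $k_1-k_2=w$. The operator $\theta$ raises weights by $2$.

\begin{lemma}\label{lem:weights}
For each $k$ there is a constant $C(k)$, independent of $d$, with the following property. If $p>C(k)$, then in any $\calC$-linear relation among at most $k$ elements of size at most $k$, the terms of each weight sum to zero.
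\end{lemma}

\begin{proof}
In weight less than $p-1$, a quasimodular form has a unique expression as a polynomial in $E_2$. Indeed, $E_2=E_{p+1}/E_{p-1}$, and these two forms have no common zero modulo $p$ \cite{Katz}. So the leading coefficient of a relation is divisible by $E_{p-1}$, and must vanish. In these weights we may therefore define $\partial\colonequals12\,\partial/\partial E_2$, and $\partial\theta-\theta\partial$ is multiplication by the weight.

Let $y_1,y_2$ be nonzero quasimodular forms of weights $k_1,k_2$, with $k_1+k_2+2<p-1$ and $y_1/y_2\in\calC$. Applying $\partial$ to $y_2\theta y_1-y_1\theta y_2=0$ and dividing by $y_1y_2$ gives
\[ k_2-k_1=\theta(\partial y_1/y_1-\partial y_2/y_2). \]
As $\calC\cap\theta\calK=0$, we get $k_1=k_2$.

Every linear relation is a sum of minimal ones. In a minimal relation among elements of weights $w_1,\dots,w_n$, the coefficients are proportional, up to sign, to the Wronskians obtained by omitting one element, and these are nonzero. So the ratio of the $h$th and $l$th coefficients lies in $\calC$ and has weight $w_l-w_h$ and size bounded in terms of $k$. For large $p$ all the weights are therefore equal.
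\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:shimura}(c)}]
We first bound $p$, by eliminating $H$ and $\widetilde H$ from \eqref{eqn:g1}. Write $y'$ for $\theta y$. From the definitions,
\begin{equation}\label{eqn:H}
H''\in\tfrac1{16}T+\calC,\qquad\widetilde H''\in\tfrac{d^2}{16}\widetilde T+\calC.
\end{equation}
The element $x\colonequals\widetilde T/T=q^{(d-1)/4}(1+6q+\cdots)$ has weight $0$ and is not in $\calC$, so $x''\ne0$. The element $\beta\colonequals1+2(x'/x'')'$ has weight $0$, and is nonzero because $1\notin\theta\calK$. Define the $\calC$-linear operator
\[ \mathcal L(y)\colonequals\Bigl(\frac1\beta\Bigl(\frac{y''}{x''}\Bigr)'\Bigr)', \]
which raises weights by $4$. Then $\mathcal L(\widetilde H)$ depends only on $\widetilde H''$, and a direct calculation gives
\[ \mathcal L(xH)=H''+\Bigl(\frac1\beta\Bigl(\frac{2x'H''}{x''}+\Bigl(\frac{xH''}{x''}\Bigr)'\Bigr)\Bigr)'. \]
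By \eqref{eqn:H}, both are $\calC$-linear combinations of elements of weights $3$ and $0$.

Divide \eqref{eqn:g1} by $T$ and apply $\mathcal L$. The element $\mathcal L(g_1/T)$ has weight $3$, while $\mathcal L(\Phi/T)$ is a $\calC$-linear combination of elements of weight $2$. The number and size of all these elements are bounded absolutely. So if $p$ exceeds an absolute constant, Lemma \ref{lem:weights} and $\lambda\ne0$ give $\mathcal L(y)=0$ for $y\colonequals\Phi/T$.

Thus $(y''/x'')'=\gamma\beta$ with $\gamma\in\calC$. Since $\beta\in1+\theta\calK$, we have $\gamma=0$, and so $y''\in\calC x''$. The two sides have weights $2$ and $4$, so $y''=0$ by the lemma, and $\Phi\in\calC T$. Now the two sides have weights $1$ and $3$, so $\Phi=0$. But $\Phi$ has constant term $2$. This bounds $p$.

It remains to bound $d$ for fixed $p$. The right side of \eqref{eqn:g1} is a form of weight $p+1$ equal to $E_{p-1}g_1$. So it vanishes at the supersingular points of the modular curve of $\Gamma(4)\cap\Gamma_0(d)$ in characteristic $p$. Fix supersingular points $y_1,y_2$ on the connected curve $X(4)$, with elliptic curves $\mathcal E_1,\mathcal E_2$ and nonzero differentials $\omega_1,\omega_2$. An isogeny $\phi\colon\mathcal E_1\to\mathcal E_2$ of degree $d$ gives a point with images $y_1,y_2$ under the two degeneracy maps, provided that $\phi$ lies in a certain class modulo $4$, whose degree is congruent to $d$. Write $\phi^*\omega_2=\zeta\omega_1$. At this point the right side of \eqref{eqn:g1} has the value
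\begin{equation}\label{eqn:zeta}
v_1\zeta+v_3\zeta^3+v_{p-2}\zeta^{p-2}+v_p\zeta^p,\qquad v_1=\frac\lambda d\sum_cU_c(y_1)^pU_c(y_2),
\end{equation}
where the $v_k$ do not depend on $\phi$.

A positive definite quaternary lattice represents every sufficiently large squarefree integer, subject to fixed congruence conditions on the vector, whenever it does so locally everywhere (Kloosterman, Malyshev; see \cite[Chapter 11]{Cassels}). Apply this to the degree form on $\Hom(\mathcal E_1,\mathcal E_2)$, with conditions modulo $4p$. Away from $p$ this lattice is locally the matrix ring with the determinant form. At $p$ it is the maximal order of the division algebra, and $\zeta$ is a fixed multiple of the residue of $\phi$ in $\FF_{p^2}$. So for $d$ large in terms of $p$, the number $\zeta$ runs through a full coset of the $(p+1)$st roots of unity.

The exponents in \eqref{eqn:zeta} are distinct modulo $p+1$, so $v_1=0$ for all $y_1,y_2$. A form of weight $1$ that vanishes at all supersingular points is zero. Applying this to $\sum_cU_c(y_1)^pU_c$ gives $U_0(y_1)=0$ for every $y_1$. Applying it again gives $U_0=0$, a contradiction.
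\end{proof}

\section{Bounds for the twisting order}\label{sec:bounds}

\begin{proof}[Proof of Theorem \textup{B}]
Suppose that $n(F)>n_K$. Then $n(F)=2^{e(p)+1}$ for an exceptional prime $p\equiv1\pmod8$. By Propositions \ref{prop:point}(a) and \ref{prop:inert}(a), Theorem \ref{thm:shimura} applies, and $d\ne2$ because $2$ is a square modulo $p$. Together with Proposition \ref{prop:inert}(b), it gives
\begin{equation}\label{eqn:squeeze}
4p<d\le4\ell_K.
\end{equation}
So $n(F)\le2p-2<2\ell_K-2$. Since also $n_K\le\max(8,2\ell_K-2)$, this proves (a).

By Proposition \ref{prop:inert}(c) we have $\Delta\equiv5\pmod8$. Let $\ell$ be the least quadratic nonresidue modulo $p$. Then $4\ell<p$: indeed $\ell=3$ for $p=17$, and otherwise $p\ge41$ and $\ell<\sqrt p+1$. By \eqref{eqn:squeeze} and Proposition \ref{prop:inert}(b), the prime $\ell$ splits in $K$. As $4\ell<p<|\Delta|$, the primes above $\ell$ are not principal. The nine fields of class number one all have $n_K=8$, and (b) follows.

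For (c), Theorem \ref{thm:shimura} leaves finitely many curves $X=X_0(D,N)$ and involutions $w_d$. Here $p\ge17$ and $d>68$ is odd and squarefree, so $\varphi(d)\ge44$. The curve $X$ has no elliptic points of order $2$, and at most $2\prod_{\ell\mid d}2\le\varphi(d)$ of order $3$. Its genus $g_X$ thus satisfies
\[ g_X-1\ge\frac{(p-1)\varphi(d)}{12}-\frac{\varphi(d)}3\ge44. \]
By Abramovich \cite{Abramovich}, the gonality of $X$ is at least $\frac{21}{200}(g_X-1)>4$. So $X/w_d$ has genus at least $2$, and has finitely many rational points by Faltings. Each of them determines $K$ and the pair $\{P,\tau(P)\}$, and $P$ determines $F$ up to quadratic twist.

For (d), we use the conic $X_0(10,1)\colon x^2+y^2+2=0$ \cite{Kurihara}. The fixed points of $w_{10}$ are the CM points of discriminant $-40$, which are defined over $\Q(\sqrt{-2})$. This determines the involution up to conjugacy, so we may take $w_{10}(x,y)=(x,-y)$. Let $\ell\equiv2\pmod5$ be one of the infinitely many primes with $e(\ell)=e$, and let $K=\Q(\sqrt{-\ell})$. Then $n_K=2^{e+1}$. The field $K$ splits the algebra of discriminant $10$, since $2$ is ramified and $5$ is inert.

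As $\ell\equiv1\pmod8$, the equation $x^2+2=\ell u^2$ has infinitely many rational solutions. They give points $P=(x,u\sqrt{-\ell})$ with $\tau(P)=w_{10}P$, and only finitely many of these have CM. Proposition \ref{prop:point}(b) gives infinitely many twist classes of $F$ with $D=d=10$. By Theorem A(d), we have $S(F)\subseteq\{2,5,\ell\}$ and
\[ (\Delta,\delta)_\ell=(\Delta,10)_\ell=\leg{10}\ell=-1. \]
Hence $n(F)=2^{e+1}$. For $\ell=17$ this equals $32=2\ell-2$.
\end{proof}

\section{Newforms over \texorpdfstring{$\Q(\sqrt{-7})$}{Q(sqrt(-7))}}\label{sec:seven}

We conclude with the field of the original example.

\begin{proof}[Proof of Theorem \textup{C}]
If $n(F)=8$, then $F$ has an exceptional prime $p$, and $d\le28$ by Proposition \ref{prop:inert}(b). Since $2$ splits in $K$, the discriminant $D$ is odd, so $d\ne2$ by Theorem \ref{thm:shimura}(a). Theorem \ref{thm:shimura}(b) now forces $p=5$. The prime $3$ is inert in $K$ and is a nonresidue modulo $5$, so $d\le12$. As $\leg d5=-1$, we have $(D,d)=(15,3)$ or $(35,7)$, and $N=1$.

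The curve $X_0(35,1)$ has the equation
\[ y^2=-(x^2+7)(7x^6+51x^4+197x^2+1), \]
with $w_7(x,y)=(-x,y)$ and $w_{35}(x,y)=(x,-y)$ \cite{GY}. Its quotient by $w_7$ is the elliptic curve 35A1 \cite[\S4]{GR}, which has three rational points. They are $(x^2,y)=(-7,0)$ and $(-2,\pm35)$. The first lifts to fixed points of $w_{35}$, which have CM, and the other two do not lift to $K$. Hence $(D,d)=(15,3)$.

On the stated model of $X_0(15,1)$ we have $w_3(x,y)=(-x,y)$ \cite[\S3]{GR}. So the points with $\tau(P)=w_3P$ are the points $(u\sqrt{-7},y)$ with $u,y\in\Q$ and
\begin{equation}\label{eqn:quartic}
y^2=-147u^4+574u^2-27.
\end{equation}
Conversely, $3$ and $5$ are inert in $K$, so Proposition \ref{prop:point}(b) attaches a newform to each such point without CM. As $(-7,3\delta)_\Q$ has discriminant $15$, we find that $S(F)=\{5,7\}$ and $n(F)=8$. By Section \ref{sec:characters} we may choose $\varepsilon$ of conductor $35$ and order $4$. By Theorem A(d), the Hecke field of $f$ is then $\Q(\zeta_8,\sqrt3)=\Q(\zeta_{24})$.

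Finally, \eqref{eqn:quartic} has the rational point $(3/7,60/7)$, which gives the example of \cite{CDPSV}. So it is an elliptic curve, namely the twist by $-7$ of the Jacobian of $X_0(15,1)$. That Jacobian has conductor $15$, and has rank $0$ over $\Q$ and rank $1$ over $K$ \cite[\S7]{CDPSV}. Hence \eqref{eqn:quartic} has infinitely many rational points. Only finitely many of them have CM, so there are infinitely many twist classes.
\end{proof}

\end{document}
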